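\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\com}{\mathrm{Comm}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\wh}{\widehat}

\title{Galois action on closed geodesics and the length spectra of Fuchsian surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a Fuchsian surface group and $\sigma$ an automorphism of $\C$ which acts on $\Qb$ neither trivially nor as complex conjugation. In the first part of this paper we show that the primitive closed geodesics of $\HH/\Gamma$ which $\sigma$ carries to closed geodesics, even up to profinite powers, are simple and pairwise disjoint. If $\Gamma$ is arithmetic there are none.

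In the second part we deduce that the length spectra of Galois conjugate arithmetic groups are independent: for finitely many archimedean places of $\Qb$, and below any given bound, the length spectra of the conjugates of a finite index subgroup can be prescribed at will, multiplicities included.
\end{abstract}

\section{Introduction and statement of results}

By a \emph{surface group} we mean a torsion-free lattice $\Gamma<PSL_2(\mathbb R)$. Cusps are allowed. The \emph{length spectrum} of $\Gamma$ is the list, with multiplicities, of the lengths of the primitive unoriented closed geodesics of $C=\HH/\Gamma$.

The surface $C$ is an algebraic curve, so each $\sigma\in\Gal(\C/\Q)$ produces a conjugate curve $C^\sigma$, a uniformising group $\Gamma^\sigma$ and an isomorphism of profinite completions
$$\sigma_*:\wh\Gamma\longrightarrow\wh{\Gamma^\sigma}.$$
We say that $\sigma$ is \emph{discontinuous on $\Qb$} if its restriction to $\Qb$ is neither the identity nor complex conjugation. Elements $\sigma_1,\dots,\sigma_r$ \emph{define distinct places} if $\sigma_j\sigma_i^{-1}$ is discontinuous on $\Qb$ whenever $i\neq j$.

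D\v{z}ambi\'c and Gonz\'alez-Diez \cite{DG} raise the problem of comparing $\Gamma$ and $\Gamma^\sigma$ as groups of isometries. For cocompact groups they show that Galois action preserves arithmeticity, the automorphism group of the solenoid, the orders of the elliptic elements of the commensurator $\com(\Gamma)$ and the congruence property. This leaves the hyperbolic conjugacy classes, that is, the closed geodesics. Examples show that their lengths can change: the three conjugate Hurwitz curves of genus $14$ have different systoles (see \cite{KSV}). Here we prove that, in the arithmetic case, no closed geodesic is preserved and the short lengths can change in every conceivable way.

\subsection{Galois action on closed geodesics}

For $\gamma\in\Gamma$ let $Z_\gamma$ be the closure of $\langle\gamma\rangle$ in $\wh\Gamma$. We say that a hyperbolic element $\gamma$, or its closed geodesic, \emph{survives} $\sigma$ if $\sigma_*(Z_\gamma)$ meets non-trivially a conjugate of $Z_\delta$, for some hyperbolic $\delta\in\Gamma^\sigma$. Suppose that $\sigma$ is discontinuous on $\Qb$. We will prove (Theorems \ref{general} and \ref{arith}):
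\begin{itemize}
\item The primitive closed geodesics which survive $\sigma$ are simple and pairwise disjoint.
\item If $\Gamma$ is arithmetic, or is contained in a triangle group, no closed geodesic survives $\sigma$.
\end{itemize}
The first statement is sharp (Remark \ref{sharp}). Two consequences are (Corollaries \ref{free} and \ref{leaf}):
\begin{itemize}
\item If $C$ is defined over a number field $K$, the stabiliser in $\Gal(\Qb/K)$ of a single non-simple primitive closed geodesic has order at most $2$.
\item If $\Gamma$ is arithmetic and cocompact, $\sigma_*(\Gamma)$ meets every conjugate of $\Gamma^\sigma$ trivially.
\end{itemize}

The Galois action on the whole of $\wh\Gamma$ was known to be faithful (\cite{Be}, \cite{Mat}, \cite{HM1}; see also \cite{GJ}), and it was known that $\sigma_*$ is not induced by a homeomorphism (\cite{MT}, \cite{HM1}). Nakamura \cite{Na} singled out the cusps among cyclic subgroups by the action of \emph{open} subgroups of the Galois group. Our statements concern one Galois element and one loop.

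The arithmetic input is the tripod synchronisation theorem of Hoshi and Mochizuki \cite{HM2}. The topological step shows that $\sigma_*$ is geometric on a one-holed torus, in a finite cover, as soon as two crossing geodesics survive. It is a local relative of the recent results of Wang and Xu \cite{WX} and Xu \cite{Xu} on isomorphisms of profinite surface groups which match curves. The principle that such isomorphisms respect the topology of the curves is theirs, although we give a direct proof of what we need.

\subsection{The length spectra of Galois conjugates}

If $\Lambda<\Gamma$ has finite index, every length which occurs in $\Lambda^\sigma$ is the translation length of an element of $\Gamma^\sigma$. We will show that below any fixed bound there is no other constraint, not even one relating different conjugates (Theorem \ref{final}):
\begin{itemize}
\item Let $\Gamma$ be arithmetic, let $\sigma_1,\dots,\sigma_r$ define distinct places and let $L>0$. For each $i$ let $S_i$ be any finite list, repetitions allowed, of translation lengths $\leq L$ of hyperbolic elements of $\Gamma^{\sigma_i}$. Then there is a finite index subgroup $\Lambda<\Gamma$ such that, for every $i$, the length spectrum of $\Lambda^{\sigma_i}$ up to $L$ is exactly $S_i$.
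\end{itemize}
For an arbitrary surface group the same holds for lengths coming from non-simple geodesics. For dessins d'enfants the result says that the short cycles of any monodromy word unrelated to the passport can be prescribed independently on the conjugates (Example \ref{dessins}).

We obtain no bound on the index of $\Lambda$. Nor do we decide whether a simple closed geodesic can survive on a curve defined over $\Qb$ outside the two classes of Theorem \ref{arith}.

\section{Preliminaries}

\subsection{Galois action on profinite completions}

The rule $Y\mapsto Y^\sigma$ is an equivalence between the finite unramified covers of $C$ and those of $C^\sigma$. It defines $\sigma_*$ up to an inner automorphism, which we are free to choose. We will use the following standard properties.
\begin{enumerate}[(G1)]
\item $(\sigma\tau)_*=\sigma_*\tau_*$. If $\Lambda<\Gamma$ has finite index, then $\Lambda^\sigma:=\sigma_*(\wh\Lambda)\cap\Gamma^\sigma$ uniformises $(\HH/\Lambda)^\sigma$, and the restriction of $\sigma_*$ is the isomorphism attached to the curve $\HH/\Lambda$.
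\item For a prime $\ell$, the induced isomorphism $H_1(\Lambda,\Z_\ell)\to H_1(\Lambda^\sigma,\Z_\ell)$ multiplies the intersection form by a unit. This is the Galois equivariance of the Weil pairing of the compactified curve.
\item If $c$ is complex conjugation, $c_*$ is induced by an orientation reversing isometry.
\end{enumerate}

\subsection{Subgroups of surface groups}

A family $Z_1,\dots,Z_m$ of subgroups of a group is \emph{malnormal} if $Z_i\cap gZ_jg^{-1}\neq1$ implies $i=j$ and $g\in Z_i$. We need two known results.

\medskip
\textbf{Scott's theorem} \cite{Sc}. Let $H<\Gamma$ be finitely generated. Then $H$ is closed in the profinite topology, and any compact subset of $\HH/H$ embeds in $\HH/\Lambda$ for some finite index subgroup $\Lambda<\Gamma$ containing $H$.

\medskip
Applying this to the finite index subgroups of $H$ one sees that the closure $\overline H$ of $H$ in $\wh\Gamma$ is $\wh H$. In particular $Z_\gamma\cong\wh\Z$ for $\gamma\neq1$.

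\medskip
\textbf{Wilton--Zalesskii's theorem} \cite[Theorem 3.3]{WZ}. If $\gamma_1,\dots,\gamma_m\in\Gamma$ represent distinct primitive unoriented closed geodesics, then $Z_{\gamma_1},\dots,Z_{\gamma_m}$ is a malnormal family in $\wh\Gamma$.

\begin{lemma}\label{torus}
Let $a,b\in\Gamma$ be hyperbolic elements whose axes cross. For all large $n$ the group $H=\langle a^n,b^n\rangle$ is free on these generators, and the convex core $T$ of $\HH/H$ is a compact one-holed torus with boundary $[a^n,b^n]$. In $T$ the geodesics of $a^n$ and $b^n$ are simple and meet exactly once. Moreover, there is a finite index subgroup $\Lambda_0<\Gamma$ containing $H$ such that $T$ embeds in $\HH/\Lambda$ whenever $H<\Lambda<\Lambda_0$.
\end{lemma}
\begin{proof}
The fixed points of $a$ and $b$ alternate on the circle. So, for large $n$, the group $H$ is a Schottky group whose fundamental domain has four sides, with opposite sides paired. This gives the first two assertions. The last is Scott's theorem.
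\end{proof}

\subsection{Galois action on a pair of pants}

A \emph{pair of pants} in $C$ is a component of the complement of a union of disjoint simple closed geodesics which is homeomorphic to a thrice-punctured sphere. We use the theorem of Hoshi and Mochizuki in the following form.

\begin{theorem}[{\cite[Theorem C]{HM2}}]\label{HM}
Let $h:C\to C^\sigma$ be an orientation preserving homeomorphism which sends each puncture $x$ to $x^\sigma$, and let $P<\Gamma$ be the fundamental group of a pair of pants. If $\sigma_*$ and $h_*$ agree on $P$, up to an inner automorphism of $\wh{\Gamma^\sigma}$, then $\sigma$ is the identity on $\Qb$.
\end{theorem}

Here is the translation into the language of \cite{HM2}. The pair $(\sigma,h)$ defines an element of the algebraic fundamental group of the moduli stack of pointed curves over $\Q$, lying above $\sigma|_{\Qb}$. This element acts on the profinite fundamental groups $\Pi_n$ of the configuration spaces of $C$ by FC-admissible outer automorphisms $\beta$ lifting $h_*^{-1}\sigma_*$. Pinching the boundary of the pair of pants makes $\overline P$ a \emph{tripod} of $\Pi_1$.

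Part (iii) of the quoted theorem states that if an FC-admissible outer automorphism of $\Pi_n$, $n\geq3$, preserves the conjugacy class of a tripod and each of its three cusps, then its outer action on that tripod is isomorphic to its outer action on the \emph{central} tripod. So $\beta$ acts trivially on the latter. The central tripod is the fundamental group of the three-pointed line which appears when two points of $C$ collide. This line is the constant curve $\mathbb P^1\setminus\{0,1,\infty\}$ over $\Q$, so $\beta$ acts on it by the usual outer action of $\sigma|_{\Qb}$. That action is faithful by Belyi's theorem \cite{Be}.

\section{Galois action on closed geodesics}

\subsection{Surviving geodesics}

For the moment $\sigma\in\Gal(\C/\Q)$ is arbitrary.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If a primitive element $\gamma$ survives $\sigma$, then $\sigma_*(Z_\gamma)$ is conjugate to $Z_\delta$ for a primitive hyperbolic $\delta\in\Gamma^\sigma$. In fact it equals any conjugate of such a $Z_\delta$ which it meets non-trivially.
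\item Survival depends only on the axis of $\gamma$, and is unaffected by replacing $\Gamma$ with a finite index subgroup.
\item The set of surviving axes is invariant under $\com(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $1\neq z\in\sigma_*(Z_\gamma)\cap gZ_\delta g^{-1}$, where we may take $\delta$ primitive. Both groups are abelian and malnormal, so both equal the centraliser of $z$.

(2) Since $\wh\Z$ is torsion-free, the intersection $\sigma_*(Z_\gamma)\cap gZ_\delta g^{-1}$ remains non-trivial when $\gamma$ and $\delta$ are replaced by positive powers. Given $\Lambda<\Gamma$ of finite index, write $g=ux$ with $u\in\wh{\Lambda^\sigma}$ and $x\in\Gamma^\sigma$. Then take powers of $\gamma$ and $x\delta x^{-1}$ lying in $\Lambda$ and $\Lambda^\sigma$. Thus survival for $\Gamma$ implies survival for $\Lambda$, and the converse is clear.

(3) Let $\alpha\in\com(\Gamma)$ and $\Lambda=\Gamma\cap\alpha^{-1}\Gamma\alpha$. Then $\alpha$ induces an isomorphism of algebraic curves $f:\HH/\Lambda\to\HH/\alpha\Lambda\alpha^{-1}$. The conjugate isomorphism $f^\sigma$ is again an isometry, and $\sigma_*f_*=f^\sigma_*\sigma_*$ up to inner automorphisms. So $f$ preserves survival, and we apply (2).
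\end{proof}

\subsection{Two geodesics which cross}

A priori each surviving geodesic needs its own conjugating element. We first show that two crossing geodesics can share one.

\begin{lemma}\label{cross}
Let $a,b\in\Gamma$ have crossing axes and represent simple closed geodesics meeting exactly once. If both survive $\sigma$, then $\sigma_*$ can be normalised so that
\begin{equation}\label{powers}
\sigma_*(a)=a'^{\lambda},\qquad\sigma_*(b)=b'^{\mu},
\end{equation}
where $\lambda,\mu\in\wh\Z^\times$ and $a',b'\in\Gamma^\sigma$ are hyperbolic with crossing axes.
\end{lemma}
\begin{proof}
By Lemma \ref{basic} we may assume that $\sigma_*(a)=a'^\lambda$ and $\sigma_*(b)=g\delta^\mu g^{-1}$, with $a',\delta\in\Gamma^\sigma$ hyperbolic, $\lambda,\mu$ units and $g\in\wh{\Gamma^\sigma}$. Set
$$E=\{y\in\Gamma^\sigma:\text{ the axes of $a'$ and $y\delta y^{-1}$ cross}\}.$$
Two closed geodesics cross finitely many times, so $E$ is a finite union of double cosets $\langle a'\rangle y_i\langle\delta\rangle$.

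Let $N\triangleleft\Gamma$ have finite index $n$. The closed geodesics of $a^n$ and $b^n$ in $\HH/N$ meet, because the axes cross. All their intersection points lie above the same point of $C$ and therefore have the same sign. So their algebraic intersection number is non-zero.

Write $g=ux$ with $u\in\wh{N^\sigma}$ and $x\in\Gamma^\sigma$. The classes of $a^n$ and $b^n$ are sent to $\lambda[a'^n]$ and $\mu[x\delta^nx^{-1}]$ in $H_1(N^\sigma,\Z_\ell)$. By (G2) the geodesics of $a'^n$ and $x\delta^nx^{-1}$ cross in $\HH/N^\sigma$. This means that $vx\in E$ for some $v\in N^\sigma$, and hence $g\in\wh{N^\sigma}E$.

Since $N$ was arbitrary, $g$ lies in $\overline E=\bigcup_iZ_{a'}y_iZ_\delta$. Write $g=sy_it$ accordingly, put $b'=y_i\delta y_i^{-1}$, and compose $\sigma_*$ with conjugation by $s^{-1}$.
\end{proof}

Next we remove the exponents.

\begin{proposition}\label{discrete}
Suppose that two surviving axes cross. After replacing $\Gamma$ with a finite index subgroup and normalising $\sigma_*$, there are embedded one-holed tori $T\subset C$ and $T'\subset C^\sigma$ with geodesic boundary whose fundamental groups $H<\Gamma$ and $H'<\Gamma^\sigma$ satisfy $\sigma_*(H)=H'$.
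\end{proposition}
\begin{proof}
By Lemmas \ref{torus} and \ref{basic}(2) we may assume the hypotheses of Lemma \ref{cross}, and hence (\ref{powers}). These equations persist if $a,b,a',b'$ are all raised to the same power. So we may assume that $H=\langle a,b\rangle$ and $H'=\langle a',b'\rangle$ are as in Lemma \ref{torus}, with convex cores $T$ and $T'$. Since $\lambda$ and $\mu$ are units, $\sigma_*(\overline H)=\overline{H'}$.

Let $\Lambda_0$ and $\Lambda_0'$ be the subgroups provided by that lemma. The open subgroup $\wh{\Lambda_0}\cap\sigma_*^{-1}(\wh{\Lambda_0'})$ contains $\overline H$. Passing to it, we may assume that $T$ and $T'$ are embedded in $C$ and $C^\sigma$. It remains to prove that $\lambda,\mu\in\{\pm1\}$.

Let $Q$ be a finite group generated by elements $A$ and $B$. As $\overline{H'}$ is free profinite on $a',b'$, there is a surjection $q':\overline{H'}\to Q$ with $q'(a')=A$ and $q'(b')=B$. Then $q=q'\sigma_*:\overline H\to Q$ sends $a,b$ to $A^\lambda,B^\mu$. Let $T_q\to T$ and $T'_{q'}\to T'$ be the corresponding Galois covers.

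We claim that they have the same genus. Choose a finite index subgroup $\Lambda<\Gamma$ with $\wh\Lambda\cap\overline H=\ker q$. Then $T_q$ is a component of the preimage of $T$ in $\HH/\Lambda$, so it is an embedded subsurface. The image of $\ker q$ in $H_1(\Lambda,\Z_\ell)$ is the image of $H_1(T_q,\Z_\ell)$, and the rank of the intersection form on it is twice the genus of $T_q$. The same applies to $T'_{q'}\subset\HH/\Lambda^\sigma$. Since $\sigma_*(\ker q)=\ker q'$, the claim follows from (G2).

Both covers have Euler characteristic $-|Q|$, so they have the same number of boundary components. This number is $|Q|$ divided by the order of the image of the boundary curve. Therefore
\begin{equation}\label{orders}
\mathrm{ord}\,[A^\lambda,B^\mu]=\mathrm{ord}\,[A,B].
\end{equation}

Now let $m\geq5$, let $A$ be the permutation $x\mapsto x+1$ of $\Z/m$ and let $B$ be the transposition $(0\ \,1)$. The unit $\mu$ is odd, so
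$$[A^\lambda,B^\mu]=(\lambda\ \ \lambda+1)(0\ \,1).$$
This permutation has order $3$ precisely when $\lambda\equiv\pm1\pmod m$. As $[A,B]$ has order $3$, equation (\ref{orders}) forces this congruence. Taking $m=k!$ with $k\to\infty$ gives $\lambda=\pm1$. Exchanging the roles of $A$ and $B$ gives $\mu=\pm1$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{general}
Let $\Gamma$ be a surface group and let $\sigma$ be discontinuous on $\Qb$. Then the primitive closed geodesics which survive $\sigma$ are simple and pairwise disjoint.
\end{theorem}
\begin{proof}
Otherwise two surviving axes cross, and we may assume the conclusion of Proposition \ref{discrete}. By Nielsen's theorem, every isomorphism between the fundamental groups of two one-holed tori is induced by a homeomorphism. So $\sigma_*|_H$ is induced by a homeomorphism $T\to T'$. By (G3), replacing $\sigma$ with $c\sigma$ if necessary, we may assume that it preserves orientation.

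The complements of $T$ and $T'$ are connected and have the same genus and the same number of punctures. Hence this homeomorphism extends to an orientation preserving $h:C\to C^\sigma$ which sends each puncture $x$ to $x^\sigma$.

Cutting $T$ along a non-separating simple closed geodesic gives a pair of pants whose group lies in $H$. On that group $\sigma_*$ and $h_*$ agree up to an inner automorphism. By Theorem \ref{HM}, $\sigma$ is the identity on $\Qb$, a contradiction.
\end{proof}

\begin{corollary}\label{free}
Let $C$ be defined over a number field $K\subset\C$ and let $\gamma$ represent a non-simple primitive closed geodesic. An element of $\Gal(\Qb/K)$ which preserves the conjugacy class of $Z_\gamma$ is the identity or complex conjugation.
\end{corollary}
\begin{proof}
Extend the element to $\C$ and apply Theorem \ref{general}.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{general} cannot be improved for arbitrary $\Gamma$. If $C$ is the generic curve of genus $g\geq2$, every element of the algebraic fundamental group of the moduli stack over $\Q$ comes from an automorphism of $\C$. The tangential base point at a maximally degenerate curve \cite{IN} lifts each element of $\Gal(\Qb/\Q)$ to one which preserves the $3g-3$ vanishing cycles up to powers. So a whole pants decomposition can survive.
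\end{remark}

\subsection{The arithmetic case}

\begin{theorem}\label{arith}
Let $\Gamma$ be a surface group which is arithmetic or is contained in a Fuchsian triangle group. If $\sigma$ is discontinuous on $\Qb$, no closed geodesic survives $\sigma$.
\end{theorem}
\begin{proof}
Suppose that the set of surviving axes is non-empty. By Theorem \ref{general} and Lemma \ref{basic}(3) it is a locally finite family of disjoint lines, invariant under $\com(\Gamma)$.

If $\Gamma$ is arithmetic, $\com(\Gamma)$ is dense in $PSL_2(\mathbb R)$. Then every line crosses one of its translates, a contradiction.

If $\Gamma$ lies in a triangle group $\Delta=\langle x,y\rangle$, then $\Delta<\com(\Gamma)$ acts on the tree dual to the family. Each of $x,y,xy$ either has finite order or preserves a horodisc disjoint from the lines, so each fixes a point of the tree. Then $\Delta$ fixes a point \cite[I.6.5]{Se}. Thus it preserves a non-empty proper closed convex subset of $\HH$, which is impossible for a lattice.
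\end{proof}

For cocompact $\Gamma$ it is shown in \cite{DG} that $\sigma_*$ extends to an isomorphism between the automorphism groups of the solenoids. These are the Belyaev completions $\overline{\com(\Gamma)}=\wh\Gamma\cdot\com(\Gamma)$, in which $\wh\Gamma\cap\com(\Gamma)=\Gamma$ and the conjugates of $\com(\Gamma)$ are the stabilisers of the leaves. We can now say how far $\sigma$ is from preserving the base leaf.

\begin{corollary}\label{leaf}
Let $\Gamma$ be a cocompact arithmetic surface group and let $\sigma$ be discontinuous on $\Qb$. Then no non-trivial element of $\sigma_*(\Gamma)$ preserves a leaf of the solenoid of $C^\sigma$. Equivalently,
$$\sigma_*(\Gamma)\cap g\Gamma^\sigma g^{-1}=\{1\}\qquad\text{for all }g\in\wh{\Gamma^\sigma}.$$
\end{corollary}
\begin{proof}
The groups $g\Gamma^\sigma g^{-1}$ are the stabilisers of the leaves in $\wh{\Gamma^\sigma}$, and all non-trivial elements of $\Gamma$ and $\Gamma^\sigma$ are hyperbolic. Now apply Theorem \ref{arith}.
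\end{proof}

\section{Covers with prescribed short orbits}

Let $\Pi$ be the profinite completion of a surface group. We call a subgroup $Z<\Pi$ \emph{geodesic} if there are a surface group $\Gamma'$, a primitive hyperbolic element $\gamma\in\Gamma'$ and an isomorphism $\wh{\Gamma'}\to\Pi$ which takes $Z_\gamma$ onto $Z$.

Throughout this section $Z_1,\dots,Z_m$ is a malnormal family of geodesic subgroups. We want a transitive action of $\Pi$ in which their short orbits are prescribed. The problem is reminiscent of Wise's omnipotence \cite{Wi}. However, the $Z_j$ may come from different discrete subgroups of $\Pi$, so there is no single surface on which to cut and paste. We use affine actions over finite fields instead. All homomorphisms and actions are continuous.

\subsection{A separating character}

We single out $W=Z_1$ and identify $\Pi$ with $\wh{\Gamma'}$ in such a way that $W=Z_w$ with $w\in\Gamma'$. \emph{Standard generators} of a surface group are generators $a_i,b_i,c_j$ subject to the single relation $\prod[a_i,b_i]\prod c_j=1$.

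\begin{lemma}\label{character}
Every open normal subgroup $N_0\triangleleft\Pi$ contains an open normal subgroup $N\triangleleft\Pi$ with the following property. There are standard generators $a_1,b_1,a_2,b_2,\dots$ of $N\cap\Gamma'$, with $W\cap N=Z_{a_1}$, and a homomorphism $\chi$ from $N$ to a finite cyclic group such that:
\begin{enumerate}
\item $\chi$ is trivial on $a_1$ and non-trivial on $a_2$;
\item $\chi$ is non-trivial on $gZ_jg^{-1}\cap N$ for all $g\in\Pi$ and all $j\geq2$;
\item $\chi$ is non-trivial on $g_0Wg_0^{-1}\cap N$ for some $g_0\in\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{torus} to $w$ and any hyperbolic element whose axis crosses that of $w$. We obtain a finite cover in which a power of $w$ represents a non-separating simple closed geodesic. Any lift of this curve to a further finite cover is simple. It is also non-separating, since its class in the homology of the compactification has non-zero image. So, after shrinking $N_0$, we may assume that for every open $V<N_0$ the surface $\HH/(V\cap\Gamma')$ has genus at least $2$, and $W\cap V$ is topologically generated by the first element $a_1$ of a standard system of generators.

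Fix $g_0\notin W$. Let $y_1$ generate the $2$-Sylow subgroup of $g_0Wg_0^{-1}\cap N_0$, and for $j\geq2$ let $y_j$ generate that of $Z_j\cap N_0$. Let $S$ consist of $y_1$ and all $\Pi$-conjugates of $y_2,\dots,y_m$. This is a compact subset of $N_0$, and by malnormality it is disjoint from $W$.

Given $y\in S$, choose an open normal subgroup $K\triangleleft\Pi$ inside $N_0$ with $y\notin WK$, and put $V=\langle y\rangle K$. Then $V/K$ is a cyclic $2$-group generated by $y$, in which the image of $W\cap V$ is a proper subgroup. So the surjection $V\to V/K\to\Z/2$ kills $W\cap V$. The quotient of $H_1(V\cap\Gamma',\Z)$ by the class of $a_1$ is free abelian. Hence this surjection lifts to a homomorphism $\varphi:V\to\Z_2$ which kills $W\cap V$. It takes odd values on the open set $yK$.

Finitely many of the sets $yK$ cover $S$. Let $N$ be an open normal subgroup of $\Pi$ contained in the corresponding groups $V$, and choose standard generators with $W\cap N=Z_{a_1}$. Let $F$ be the free $\Z_2$-module of homomorphisms $N\to\Z_2$ which kill $a_1$.

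For $s\in S$ and $n=[\Pi:N]$, one of our homomorphisms satisfies $\varphi(s^n)=n\varphi(s)\neq0$. So none of the subgroups in (2) and (3) is killed by all of $F$, and neither is $\langle a_2\rangle$. These subgroups fall into finitely many $N$-conjugacy classes, and the annihilator of each is a submodule of $F$ of smaller rank. Take an element of $F$ outside these finitely many submodules, and let $\chi$ be its reduction modulo a large power of $2$.
\end{proof}

\subsection{Affine actions}

Fix an integer $D\geq1$ and call an orbit \emph{short} if it has at most $D$ elements.

\begin{lemma}\label{affine}
For infinitely many primes $p$ there are transitive $\Pi$-sets $\Omega_0,\Omega_1,\dots,\Omega_D$, whose cardinalities are powers of $p$, such that:
\begin{enumerate}
\item for $j\geq2$ the group $Z_j$ has exactly one short orbit in each of them, and this orbit is a fixed point;
\item $W$ has no short orbit in $\Omega_0$;
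\item for $1\leq d\leq D$, the group $W$ has a fixed point and at least $(p-1)/d$ orbits of size $d$ in $\Omega_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $Z_j\cong\wh\Z$, we can choose $N_0$ so that $D!$ divides $[Z_j:Z_j\cap N_0]$ for all $j\geq1$. Take $N$ and $\chi$ from Lemma \ref{character}. Let $N_1$ be the intersection of the conjugates of $\ker\chi$ and let $G=\Pi/N_1$.

Let $p\equiv1\pmod{|G|}$ be prime; in particular $p>D$. We regard $\chi$ as a character with values in $\F_p^\times$ and form
$$M=\mathrm{Ind}_N^\Pi\,\chi.$$
This is a semisimple $\F_p[G]$-module, and its restriction to $N$ is the sum of the conjugates of $\chi$.

Let $V$ be an irreducible summand of $M$ and let $\kappa$ be a cocycle representing a non-zero class in $H^1(\Pi,V)$. Then $\Pi$ acts on $V$ by the affine maps $v\mapsto xv+\kappa(x)$. The group $N_1$ acts by translations, and $\kappa(N_1)$ is a submodule of $V$. It is non-zero because $H^1(G,V)=0$, so the action is transitive. All the $\Omega_d$ will be of this form.

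(1) Let $z$ generate $Z_j$, where $j\geq2$. By Lemma \ref{character}(2), $Z_j\cap N$ fixes no non-zero vector of $M$. This group lies in the closure of $\langle z^{D!}\rangle$, so $z^{D!}-1$ is invertible on $V$. Therefore the affine map defined by $z^{D!}$ has exactly one fixed point. That point is then fixed by $z$, while every point of a short orbit is fixed by $z^{D!}$.

(2) Send each standard generator $x$ of $N\cap\Gamma'$ to the affine map $v\mapsto\chi(x)v+t_x$ of $\F_p$, where $t_{a_1}=1$, $t_{b_2}=t$ and all other $t_x$ vanish. The defining relator goes to the translation by a constant plus $(\chi(a_2)-1)t$. Since $\chi(a_2)\neq1$, a suitable $t$ gives a homomorphism. We obtain a class in $H^1(N,\chi)$. Its restriction to $W\cap N$ is non-zero, because $a_1$ acts as a non-trivial translation.

By Shapiro's lemma this class is obtained from a class in $H^1(\Pi,M)$ by restriction and projection. So, for some irreducible summand $V$, there is a class in $H^1(\Pi,V)$ with non-zero restriction to $W$. Let $\Omega_0$ be the corresponding affine space. If $W$ had an orbit of size $d\leq D$, the class would vanish on a subgroup of index $d$ in $W$. As $p\nmid d$, it would vanish on $W$, a contradiction.

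(3) Since $\chi$ is trivial on $W\cap N$, the restriction of $M$ to $W$ contains the regular representation of $W/(W\cap N)$. The order of this cyclic group is a multiple of $D!$ and divides $p-1$. So $w$ has an eigenvalue of order $d$ on some irreducible summand $V$. The restriction of $V$ to $N$ contains every conjugate of $\chi$, so by Lemma \ref{character}(3) $w$ does not act trivially on $V$. Hence
$$\dim H^1(W,V)=\dim V^W<\dim V\leq\dim H^1(\Pi,V).$$
The last inequality holds because $H^1(\Pi,V)=H^1(\Gamma',V)$ and $\HH/\Gamma'$ has Euler characteristic at most $-1$.

Thus some non-zero class is represented by a cocycle vanishing on $W$. In the corresponding affine space $\Omega_d$ the group $W$ acts linearly. It fixes the origin, and the other points of an eigenline for our eigenvalue form $(p-1)/d$ orbits of size $d$.
\end{proof}

\subsection{Prescribing the orbits}

\begin{proposition}\label{orbits}
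Given integers $n(j,d)\geq0$, for $1\leq j\leq m$ and $1\leq d\leq D$, there is an open subgroup $U<\Pi$ such that each $Z_j$ has exactly $n(j,d)$ orbits of size $d$ in $\Pi/U$.
\end{proposition}
\begin{proof}
We first create enough short orbits and then remove the unwanted ones. In both steps we use that a product of transitive sets of pairwise coprime cardinalities is transitive.

For each pair $(j,d)$ take the set $\Omega_d$ of Lemma \ref{affine}, with $Z_j$ in the role of $W$. Use a different prime $p>d\,n(j,d)$ for each pair. The product of these sets has the form $\Pi/U_1$. Each $Z_j$ has a fixed point in every factor, so it has at least $n(j,d)$ orbits of size $d$ in $\Pi/U_1$. Mark exactly $n(j,d)$ of them.

To each short orbit $Z_jgU_1/U_1$ attach the subgroup $U_1\cap g^{-1}Z_jg$. These are geodesic subgroups of $U_1$, which is again the completion of a surface group. They form a malnormal family in $U_1$. Indeed, if $g^{-1}Z_jg$ meets $ug'^{-1}Z_{j'}g'u^{-1}$ non-trivially for some $u\in U_1$, then $j=j'$ and $gug'^{-1}\in Z_j$. So the two orbits coincide, $g=g'$, and $u\in U_1\cap g^{-1}Z_jg$.

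Now apply Lemma \ref{affine} to $U_1$ and this family. For each unmarked member take the set $\Omega_0$ with that member in the role of $W$, again using different primes. Their product has the form $U_1/U$. In it the unmarked members have no short orbit, and each marked member has exactly one, which is a fixed point.

The $Z_j$-orbits in $\Pi/U$ above an orbit of size $d$ in $\Pi/U_1$ correspond to the orbits of the attached subgroup in $U_1/U$, with sizes multiplied by $d$. So there is one short orbit above each marked orbit, of the same size, and there are no others.
\end{proof}

\section{The length spectra of Galois conjugates}

\subsection{Lifting geodesics on several conjugates at once}

\begin{theorem}\label{lifts}
Let $C=\HH/\Gamma$, let $\sigma_1,\dots,\sigma_r$ define distinct places and let $D\geq1$. For each $i$ let $\mathcal G_i$ be a finite set of primitive closed geodesics of $C^{\sigma_i}$, and choose integers $n_i(\gamma,d)\geq0$ for $\gamma\in\mathcal G_i$ and $1\leq d\leq D$. If $\Gamma$ is neither arithmetic nor contained in a triangle group, assume that $n_i(\gamma,d)=0$ when $\gamma$ is simple.

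Then there is a connected finite unramified cover $Y\to C$ such that, for all $i$, $\gamma$ and $d$, exactly $n_i(\gamma,d)$ primitive closed geodesics of $Y^{\sigma_i}$ cover $\gamma$ with degree $d$.
\end{theorem}
\begin{proof}
Consider the geodesic subgroups $Z(i,\gamma)=\sigma_{i*}^{-1}(Z_\gamma)$ of $\wh\Gamma$. For fixed $i$ they form a malnormal family, by Wilton--Zalesskii's theorem.

Suppose that $i\neq j$ and that $Z(i,\gamma)$ meets a conjugate of $Z(j,\delta)$ non-trivially. Then $\gamma$ survives $\sigma_j\sigma_i^{-1}$ and $\delta$ survives $\sigma_i\sigma_j^{-1}$. Arithmeticity is Galois invariant by Kazhdan's theorem (see \cite{DG}). So is containment in a triangle group, since conjugation preserves the ramification indices of the map to the three-pointed line. In these two cases Theorem \ref{arith} gives a contradiction. In the remaining case $\gamma$ and $\delta$ are simple by Theorem \ref{general}, so the numbers prescribed for them vanish, and the two subgroups are conjugate by Lemma \ref{basic}(1).

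Keeping one subgroup from each conjugacy class, we obtain a malnormal family with consistently prescribed numbers. Let $U$ be given by Proposition \ref{orbits} and let $Y=\HH/(U\cap\Gamma)$. The primitive closed geodesics of $Y^{\sigma_i}$ which cover $\gamma$ with degree $d$ correspond to the $Z_\gamma$-orbits of size $d$ in $\wh{\Gamma^{\sigma_i}}/\sigma_{i*}(U)$. These are the $Z(i,\gamma)$-orbits of size $d$ in $\wh\Gamma/U$.
\end{proof}

\begin{example}\label{dessins}
Let $C=\mathbb P^1\setminus\{0,1,\infty\}$, whose group is free on loops $x,y$ around $0$ and $1$. Its connected covers are the dessins d'enfants, that is, the transitive pairs of permutations $(\pi_0,\pi_1)$. The cycle types of $\pi_0$, $\pi_1$ and $\pi_0\pi_1$ are Galois invariant.

Take instead any non-trivial word $w(x,y)$ which is not a proper power and is not conjugate to $x^{\pm1}$, $y^{\pm1}$ or $(xy)^{\pm1}$. By Theorem \ref{lifts}, the numbers of cycles of each length $d\leq D$ of $w(\pi_0,\pi_1)$ can be prescribed arbitrarily on the conjugates of a dessin by $\sigma_1,\dots,\sigma_r$.
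\end{example}

\subsection{Final result}

\begin{theorem}\label{final}
Let $\Gamma$ be a surface group which is arithmetic or is contained in a triangle group. Let $\sigma_1,\dots,\sigma_r$ define distinct places and let $L>0$. For each $i$ let $S_i$ be a finite list, possibly empty and with repetitions allowed, of numbers in $(0,L]$. The following conditions are equivalent:
\begin{enumerate}
\item For every $i$, each member of $S_i$ is the translation length of an element of $\Gamma^{\sigma_i}$.
\item There is a finite index subgroup $\Lambda<\Gamma$ such that, for every $i$, the length spectrum of $\Lambda^{\sigma_i}$ up to $L$ is $S_i$.
\end{enumerate}
For an arbitrary surface group $\Gamma$, condition (2) holds whenever each member of each $S_i$ is an integer multiple of the length of a non-simple primitive closed geodesic of $C^{\sigma_i}$.
\end{theorem}
\begin{proof}
Clearly (2) implies (1). For the other assertions let $\mathcal G_i$ be the finite set of all primitive closed geodesics of $C^{\sigma_i}$ of length at most $L$. Choose $D$ so that $D\cdot\mathrm{length}(\gamma)\geq L$ for all of them. Write each member of $S_i$ as $d\cdot\mathrm{length}(\gamma)$ with $\gamma\in\mathcal G_i$, taking $\gamma$ non-simple in the last case. Let $n_i(\gamma,d)$ be the number of times the pair $(\gamma,d)$ is used.

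A primitive closed geodesic of length at most $L$ in a cover of $C^{\sigma_i}$ covers a member of $\mathcal G_i$ with degree at most $D$. So the cover given by Theorem \ref{lifts} has the required spectra.
\end{proof}

\begin{corollary}
For every surface group $\Gamma$ and every $\sigma$ discontinuous on $\Qb$ there are finite index subgroups $\Lambda_n<\Gamma$ such that the systole of $\HH/\Lambda_n$ tends to infinity while that of $\HH/\Lambda_n^\sigma$ is constant.
\end{corollary}
\begin{proof}
Apply Theorem \ref{final} with $\sigma_1=\mathrm{id}$, $\sigma_2=\sigma$ and $L\to\infty$. Take $S_1$ empty and let $S_2$ consist of the length of one non-simple primitive closed geodesic of $C^\sigma$.
\end{proof}

\begin{thebibliography}{HM2}

\bibitem[Be]{Be} G. V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 267--276.

\bibitem[DG]{DG} A. D\v{z}ambi\'c and G. Gonz\'alez-Diez, \emph{Galois action on Fuchsian surface groups and their solenoids}, arXiv preprint, June 2020.

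\bibitem[GJ]{GJ} G. Gonz\'alez-Diez and A. Jaikin-Zapirain, \emph{The absolute Galois group acts faithfully on regular dessins and on Beauville surfaces}, Proc. London Math. Soc. 111 (2015), 775--796.

\bibitem[HM1]{HM1} Y. Hoshi and S. Mochizuki, \emph{On the combinatorial anabelian geometry of nodally nondegenerate outer representations}, Hiroshima Math. J. 41 (2011), 275--342.

\bibitem[HM2]{HM2} Y. Hoshi and S. Mochizuki, \emph{Topics Surrounding the Combinatorial Anabelian Geometry of Hyperbolic Curves II: Tripods and Combinatorial Cuspidalization}, Lecture Notes in Math. 2299, Springer, 2022.

\bibitem[IN]{IN} Y. Ihara and H. Nakamura, \emph{On deformation of maximally degenerate stable marked curves and Oda's problem}, J. Reine Angew. Math. 487 (1997), 125--151.

\bibitem[KSV]{KSV} M. Katz, M. Schaps and U. Vishne, \emph{Logarithmic growth of systole of arithmetic Riemann surfaces along congruence subgroups}, J. Differential Geom. 76 (2007), 399--422.

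\bibitem[Mat]{Mat} M. Matsumoto, \emph{Galois representations on profinite braid groups on curves}, J. Reine Angew. Math. 474 (1996), 169--219.

\bibitem[MT]{MT} M. Matsumoto and A. Tamagawa, \emph{Mapping-class-group action versus Galois action on profinite fundamental groups}, Amer. J. Math. 122 (2000), 1017--1026.

\bibitem[Na]{Na} H. Nakamura, \emph{Galois rigidity of the \'etale fundamental groups of punctured projective lines}, J. Reine Angew. Math. 411 (1990), 205--216.

\bibitem[Sc]{Sc} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565; correction, ibid. 32 (1985), 217--220.

\bibitem[Se]{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[WX]{WX} Z. Wang and X. Xu, \emph{Profinite rigidity of simple closed curves in surface groups}, arXiv:2607.16147.

\bibitem[WZ]{WZ} H. Wilton and P. Zalesskii, \emph{Distinguishing geometries using finite quotients}, Geom. Topol. 21 (2017), 345--384.

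\bibitem[Wi]{Wi} D. T. Wise, \emph{Subgroup separability of graphs of free groups with cyclic edge groups}, Q. J. Math. 51 (2000), 107--129.

\bibitem[Xu]{Xu} X. Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\C)$}, arXiv:2608.07350.

\end{thebibliography}

\end{document}
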